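\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}

\title[Metrics with nullity in odd dimensions]{Every closed odd-dimensional manifold has a metric with nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every closed smooth manifold of odd dimension carries a Riemannian metric which, near each point, is a product with an interval. The curvature tensor of such a metric has non-zero nullity everywhere. So, in odd dimensions, nullity restricts neither the topology nor the smooth structure. In particular, every closed $3$-manifold has a metric of conullity at most two, which gives a negative answer to a question of Florit and Ziller.

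The metric is found on a face of a manifold with corners, by means of two operations along faces of codimension two. These suffice for stably parallelizable manifolds. The general case also uses Becker's splitting theorem for $BO$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian manifold with curvature tensor $R$. Following Chern and Kuiper \cite{CK}, the \emph{nullity} of $M$ at $p$ is
$$\nu_p=\{v\in T_pM: R_{v,\,\cdot}=0\},$$
and its codimension is the \emph{conullity}. Where its dimension is locally constant, $\nu$ is tangent to a foliation with flat and totally geodesic leaves. If $M$ is complete, so are the leaves of least dimension \cite{Ma}.

Much of the work on the subject shows that nullity is a strong condition. Di Scala, Olmos and Vittone \cite{DOV1} found the first irreducible homogeneous spaces with nullity, and proved that no such space is compact. They later showed that the nullity of these spaces is spanned by transvections that generate an abelian ideal of Killing fields \cite{DOV2}. Compact locally homogeneous examples were given in \cite{DOV2,GG}. Without homogeneity, Florit and Ziller \cite{FZ} proved that a complete manifold of finite volume and conullity at most two is locally a product near its non-flat points; see \cite{Br} for conullity three. The typical irreducible examples are Gromov's graph manifolds \cite{G1}. Florit and Ziller asked whether every manifold with a complete metric of finite volume and conullity at most two also has a geometric graph manifold metric.

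Behind these results there is a basic question: \emph{which closed manifolds have a metric with $\nu_p\neq0$ at every point?} In even dimensions the Euler characteristic and the Pontryagin numbers must vanish, since their Chern--Weil integrands do. In this paper we answer the question in all odd dimensions.

Call a metric \emph{locally split} if each point has a neighbourhood isometric to the Riemannian product of some manifold and an interval. The direction of the interval belongs to the nullity.

\begin{thmA}
Every closed smooth manifold of odd dimension admits a smooth locally split Riemannian metric. In particular, it admits a metric with $\nu_p\neq 0$ at every point $p$.
\end{thmA}

Orientability is not assumed. The theorem applies, for instance, to exotic spheres and to hyperbolic manifolds of odd dimension. The latter have positive simplicial volume, so the local parallel fields cannot be used to collapse the manifold with bounded curvature. One cannot require the metric to be real analytic, nor that $\dim\nu_p\geq2$ everywhere; see Remark \ref{sharp}.

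Theorem A follows from a statement that holds in every dimension.

\begin{thmB}
Let $M$ be a closed smooth manifold and let $T$ be a smooth triangulation of $M$. There is a Riemannian manifold with corners $Y$ such that:

{\rm (1)} The boundary of $Y$, with its corners smoothed, is $M$, and the proper faces of $Y$ are the dual cells of $T$.

{\rm (2)} Near each face, $Y$ is the Riemannian product of that face and a flat orthant.

{\rm (3)} Every face of odd dimension is locally split.
\end{thmB}

\begin{corC}
Every closed $3$-manifold has a metric of conullity at most two. A closed hyperbolic $3$-manifold has such a metric but no geometric graph manifold metric, so the question of Florit and Ziller has a negative answer.
\end{corC}

For orientable $3$-manifolds there is another route to Theorem A. They are branched covers of the Borromean rings \cite{HLMW}, and so they have Euclidean cone metrics that are singular along a link, which can then be smoothed. We have not seen this observed in connection with nullity, and we do not use it.

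Let us describe the proof. A piecewise flat metric splits off a line near every point except the vertices, so the problem is to avoid vertices. We never remove one. We start with a flat cube and truncate or round its faces of codimension two, one at a time. Each step replaces a region $G\times(\text{quadrant})$ by $G\times(\text{surface})$. Since an odd-dimensional product has an odd-dimensional factor, properties (2) and (3) survive. In Sections \ref{models} and \ref{faces} we show that these two operations are enough to turn any framed submanifold into the boundary of a face. This settles the stably parallelizable case. In Section \ref{bundles} we enlarge the supply of ambient manifolds until all tangent bundles occur. The parity enters again there, because a face of even dimension may be given any metric.

The combinatorial ingredients are classical. Refinement by edge subdivisions goes back to Alexander \cite{Al} (for fans see \cite{DP}), and preimages of dual cells were studied by Cohen \cite{Co}. Iterated truncations of codimension-two faces of a cube appear, for other purposes, in \cite{BV}. From differential topology we quote the product theorem of smoothing theory \cite{HM}. From homotopy theory we quote the theorems of Barratt--Priddy--Quillen--Segal \cite{BP,Se} and of Becker \cite{Be}.

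\smallskip
\noindent{\bf Open questions.} Our method does not decide the even-dimensional case.
\begin{itemize}
\item[--] Does a closed manifold of even dimension, with zero Euler characteristic and zero Pontryagin numbers, have a metric with $\nu_p\ne0$ everywhere?
\item[--] Which closed manifolds of dimension at least $4$ have a metric of conullity at most two?
\end{itemize}

\smallskip
Theorems A and B and Corollary C are proved in Section \ref{proofs}.

\section{Preliminaries and basic facts}\label{prelim}

\subsection{Split metrics}
A \emph{manifold with faces} is a smooth manifold with corners $Y$, possibly non-compact, with a finite family of closed subsets $F_v\subset\partial Y$, $v\in V$, called \emph{facets}. Each facet is a union of boundary hypersurfaces, and a point of depth $k$ lies in exactly $k$ facets. For $\sigma\subset V$ put $F_\sigma=\bigcap_{v\in\sigma}F_v$, with $F_\emptyset=Y$. The non-empty $F_\sigma$ are the \emph{faces}. Those of codimension two are the \emph{ridges}.

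\begin{defi}
A metric on $Y$ is \emph{adapted} if each point of depth $k$ has a neighbourhood isometric to $O\times[0,\eps)^k$, where $O$ is a Riemannian manifold without boundary. It is \emph{split} if it is adapted and each face of odd dimension is locally split.
\end{defi}

If the metric is adapted, the normal exponential map identifies a neighbourhood of any compact subset of $F_\sigma$ isometrically with an open subset of $F_\sigma\times[0,\eps)^\sigma$. Splitness is a local property. It passes to faces, and also to products, since an odd-dimensional face of a product has an odd-dimensional factor. Every adapted metric on a surface is split.

\subsection{Dual cells}
We use basic PL topology as in \cite{RS}, in particular regular neighbourhoods and the uniqueness of collars. All simplicial complexes are finite. We write $D(\sigma,T)$, or $D(\sigma)$, for the dual cell of a simplex $\sigma$ in a derived subdivision of $T$. Thus $D(\sigma)=\bigcap_{v\in\sigma}D(v)$. It is a ball if $|T|$ is a manifold along the interior of $\sigma$. Coning cell by cell, together with Alexander's trick, gives the following principle.

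\smallskip
\noindent$(*)$ \emph{Suppose that two subdivisions of $T$ into PL ball complexes have isomorphic face posets, and that the isomorphism preserves carriers in $T$. Then one is taken to the other by a PL isotopy that preserves each simplex of $T$.}
\smallskip

For example, the dual cells do not depend on the derived subdivision, up to such an isotopy.

\begin{lema}\label{refine}
If $T'$ is a subdivision of $T$, then some subdivision $T_1$ of $T'$ is obtained from $T$ by successively subdividing edges.
\end{lema}

\begin{proof}
Let $\psi$ be a function that is affine on each simplex. If $\psi$ changes sign on an edge, subdivide that edge at the zero of $\psi$. This lowers the number of such edges by one. After finitely many steps $\psi$ changes sign on no simplex, and this remains true under further subdivision. Each simplex of $T'$ is cut out of a simplex of $T$ by finitely many affine inequalities. Extend the corresponding functions affinely over the simplices of $T$, and treat them in turn.
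\end{proof}

\begin{lema}\label{edge}
Let $T_1$ be obtained from $T$ by subdividing the edge $ab$. Up to an isotopy preserving the simplices of $T$, the dual cells of the vertices of $T_1$ are obtained as follows. A bicollar $D(ab)\times[-1,1]$ of $D(ab)$ in $D(a)\cup D(b)$, compatible with the other dual cells, is taken away from $D(a)$ and $D(b)$ and is assigned to the new vertex.
\end{lema}

\begin{proof}
Choose the bicollar compatible also with the simplices of $T$, and intersect both decompositions with these simplices. Let $m$ be the new vertex. If $\rho\supset ab$ is a simplex of $T$, then $T_1$ has three simplices whose interiors fill that of $\rho$, namely $m\cup(\rho\setminus b)$, $m\cup(\rho\setminus a)$ and $m\cup(\rho\setminus ab)$. They correspond to the two ends of $D(\rho)\times[-1,1]$ and to this product itself. The other simplices are unchanged. So the face posets agree, and $(*)$ applies.
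\end{proof}

\begin{lema}\label{colour}
Let $T_1$ be a subdivision of $T'$ and order the vertices of $T'$. For a vertex $x$ of $T_1$, let $c(x)$ be the last vertex of its carrier in $T'$. Then an isotopy preserving the simplices of $T'$ takes $\bigcup_{c(x)=u}D(x,T_1)$ to $D(u,T')$, simultaneously for all vertices $u$ of $T'$.
\end{lema}

\begin{proof}
The map $c:T_1\to T'$ is simplicial. Choose derived subdivisions for which it is still simplicial. Then $\bigcup_{c(x)=u}D(x,T_1)=c^{-1}D(u,T')$. In a simplex $\varsigma$ of $T_1$, with barycentric coordinates $s_x$, this is the set where $g_u=\sum_{c(x)=u}s_x$ is largest among all the $g$'s.

Let $\lambda_u$ be the barycentric coordinates of $T'$, and let $w_u>0$ be weights. The set where $f_u=w_u\lambda_u$ is largest among all the $f$'s is $D(u,T')$, for a suitable derived subdivision. At a vertex $x$ of $T_1$ we have $f_{c(x)}(x)>0$, and $f_u(x)=0$ for $u>c(x)$. If the weights increase fast enough, then $f_u(x)/f_{c(x)}(x)$ is as small as we wish for $u<c(x)$. So, after rescaling the coordinates $s_x$ by positive constants, the $f_u$ are a small perturbation of the $g_u$ on each $\varsigma$.

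The points of $\varsigma$ where $g_u$ is largest for all $u\in J$ form a convex polytope of codimension $|J|-1$ if $J\subset c(\varsigma)$, and there are none otherwise. These polytopes are transversal to the faces of $\varsigma$, so the same holds for the $f_u$, with the same incidences. Now apply $(*)$ to $T_1$.
\end{proof}

\subsection{Smoothings}
Smooth manifolds, with or without corners, carry their Whitehead PL structures. As usual, we do not distinguish between PL and piecewise smooth maps. We need two theorems from \cite[Part I]{HM}, for a compact PL manifold $N$. The \emph{product theorem} says that a smoothing of $N\times\R^l$ which is a product near $\partial N\times\R^l$ is isotopic to a product smoothing, relative to the boundary. The second, \emph{concordance implies isotopy}, gives that a smoothing of $N\times[0,1]$, with $N$ closed, is diffeomorphic to the product of its bottom end with $[0,1]$.

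Two closed framed smooth submanifolds $N_0,N_1$ of $X$ will be called \emph{framed concordant} if they are the ends of a framed submanifold of $X\times[0,1]$ that is diffeomorphic to $N_0\times[0,1]$.

\begin{lema}\label{smooth}
Suppose that a PL isotopy of $X$ takes the product neighbourhood $N_0\times\R^l$ to $N_1\times\R^l$ by a product map. Then $N_0$ and $N_1$ are framed concordant. In particular they are diffeomorphic.
\end{lema}

\begin{proof}
Apply the product theorem to the trace of the isotopy in $X\times[0,1]$, and then the second theorem.
\end{proof}

\section{Truncations, roundings and models}\label{models}

\subsection{Two operations on a ridge}
Let $Y$ have a split metric and let $G=F_a\cap F_b$ be a ridge. We shall only be interested in a neighbourhood of some compact subset of $Y$. After shrinking $Y$ around that set, $G$ has a product neighbourhood $G\times Q$, where $Q=[0,\eps)^2$, such that $G\times[0,\eps/2]^2$ is closed in $Y$. Any other facet $F_v$ meets this neighbourhood in $(G\cap F_v)\times Q$.

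Let $Q^t\subset Q$ be obtained by cutting off the corner with a segment, and let $Q^r\subset Q$ be obtained by rounding it off with a smooth arc, in both cases inside $[0,\eps/4]^2$. Give $Q^t$ and $Q^r$ adapted metrics that agree with the flat one outside $[0,\eps/2]^2$. To \emph{truncate} $G$ is to replace $G\times Q$ by the Riemannian product $G\times Q^t$. This creates one new facet. To \emph{round} $G$ is to replace $G\times Q$ by $G\times Q^r$. This unites $F_a$ and $F_b$ into one facet.

\begin{lema}\label{moves}
Truncating or rounding a ridge gives a manifold with faces $Y'$ with a split metric.
\end{lema}

\begin{proof}
The metric has only changed in the open set $G\times Q^t$ or $G\times Q^r$. There it is a product of two split metrics.
\end{proof}

Projection along the diagonal of $Q$ identifies $\partial Y'$ with $\partial Y$. The two boundaries are parallel in $Y$, so smoothing their corners gives the same smooth manifold. We therefore think of both operations as changing the decomposition of a fixed manifold into facets. Truncation takes a bicollar of $G$ away from $F_a\cup F_b$ and makes it a new facet. Rounding replaces $F_a$ and $F_b$ by their union.

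Given a colouring of $V$, we can unite the facets of each colour, two at a time, rounding their common ridge whenever it is not empty. We call this \emph{merging}. By Lemma \ref{moves}, the result has a split metric.

\begin{nota}
Merge all the facets of the flat cube $[0,1]^{n+1}$. The only facet left is a smooth sphere $S^n$. If $n$ is odd, it is locally split. This is the simplest case of Theorem A.
\end{nota}

\subsection{Models}

\begin{defi}
A \emph{model} is a manifold with faces $Y$ with a split metric, together with a non-empty family $\cU$ of non-empty subsets of $V$ such that:

(a) $F_\sigma$ is a compact PL ball for all $\sigma\in\cU$;

(b) if $\sigma\in\cU$, $\sigma\subset\rho$ and $F_\rho\ne\emptyset$, then $\rho\in\cU$.

\noindent The \emph{core} is $C=\bigcup_{\sigma\in\cU}F_\sigma$. We freely replace $Y$ by a neighbourhood of $C$.
\end{defi}

The subsets of the members of $\cU$ form a simplicial complex $T$, the \emph{nerve}. By (b), the interiors of the simplices $\sigma\in\cU$ form an open subset $U$ of $|T|$. The balls $F_\sigma$, $\sigma\in\cU$, form a ball complex with the same face poset as the dual cells $D(\sigma)$, $\sigma\in\cU$. Hence the link of each $\sigma\in\cU$ is a sphere, $U$ is a PL manifold, and coning identifies $C$ with the union of these dual cells. The collars extend this identification to neighbourhoods. Since $U$ is an open regular neighbourhood of that union, we may regard $U$ as a neighbourhood of $C$ in $\partial Y$, with
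$$F_\sigma\cap U=D(\sigma)\cap U\qquad(\sigma\in T).$$
Smoothing the corners of $\partial Y$ makes $U$ a smooth manifold, the \emph{underlying manifold} of the model. It deformation retracts to $C$, and $TU$ is stably isomorphic to the restriction of $TY$.

The flat cube, with all its proper faces, is a model whose underlying manifold is a sphere. If $Y$ is a model, then so is $Y\times[0,1]$, with core $C\times[0,1]$ and underlying manifold $U\times\R$.

\subsection{Changing the nerve}

\begin{prop}\label{change}
Let $Y$ be a model with nerve $T$ and underlying manifold $U$. Let $T'$ be any PL triangulation of $|T|$ in which $|T|\setminus U$ is a subcomplex. Then there is a model with nerve $T'$ and with the same underlying manifold, up to isotopy.
\end{prop}

\begin{proof}
Suppose first that $T'$ is obtained by subdividing an edge $ab$. Truncate the ridge $F_a\cap F_b$. By Lemma \ref{edge} and the uniqueness of collars, the new facets are isotopic to the dual cells of the vertices of $T'$. For each $\rho\in\cU$ containing $ab$, the face $F_\rho$ is replaced by $F_\rho\times[-1,1]$ and its two ends. The other faces of the core are unchanged up to homeomorphism. So the faces that correspond to simplices with interior in $U$ are compact balls, and we have a model.

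In general, apply Lemma \ref{refine} to a common subdivision of $T$ and $T'$. By the first case, there is a model whose nerve $T_1$ subdivides $T'$. Colour the vertices of $T_1$ as in Lemma \ref{colour}, and merge. The face labelled by a simplex $\rho$ of $T'$ is the union of the $F_\varsigma$ with $\varsigma\in T_1$ and $c(\varsigma)\supset\rho$. For such a $\varsigma$, the carrier in $T'$ contains $\rho$. Thus, if the interior of $\rho$ lies in $U$, so does that of $\varsigma$, and the face is a union of faces of the core. By Lemma \ref{colour} the merged facets are isotopic to the dual cells of the vertices of $T'$. In particular that face is the ball $D(\rho,T')$.
\end{proof}

\section{Framed submanifolds as boundaries of faces}\label{faces}

If $F_\tau$ is a face with $|\tau|=l+1$, then $\partial Y$ is $F_\tau\times\partial([0,\eps)^\tau)\cong F_\tau\times\R^l$ near its interior. A smooth copy of a boundary component of $F_\tau$, pushed into the interior of $F_\tau$, is therefore a framed submanifold of codimension $l+1$ of the smoothed boundary of $Y$.

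\begin{prop}\label{face}
Let $U$ be the underlying manifold of a model, $W_1\subset U$ a compact PL submanifold of codimension zero, and $N\subset\inte W_1$ a closed framed smooth submanifold of codimension $l\geq1$. Then there are a model $(Y',\cU')$, whose underlying manifold is an open subset of $U\times\R$, and a face $F_\tau$ with $|\tau|=l+1$ and $\tau\notin\cU'$, such that:
\begin{itemize}
\item[(i)] The core $C'$ is isotopic in $U\times\R$ to $W=W_1\times[-1,1]$.
\item[(ii)] $N'=F_\tau\cap C'$ is a union of components of $\partial F_\tau$.
\item[(iii)] A smooth copy of $N'$ in the interior of $F_\tau$ is framed concordant to $N\times\{1\}$.
\end{itemize}
\end{prop}

\begin{proof}
We start from the model $Y\times[0,1]$. The framing gives a product neighbourhood $\Sigma=N\times\Delta$ of $N\times\{1\}$ in $\partial W$, where $\Delta$ is an $l$-simplex. Subdivide the nerve so that $W$ and $\Sigma$ are subcomplexes and the projection $c:\Sigma\to\Delta$ is simplicial onto a subdivision of $\Delta$. Replace $\Delta$ by one $l$-simplex of that subdivision, and $\Sigma$ by its preimage. Let $\tau$ be the set of vertices of $\Delta$.

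Next take a derived subdivision relative to $\Sigma$, that is, star all the simplices not in $\Sigma$ in order of decreasing dimension. This makes $\Sigma$ a full subcomplex. Do it a second time and call the result $T'$. The simplices of $T'$ have the form
$$\rho\cup\pi,\qquad \pi=\{\hat\sigma_0,\dots,\hat\sigma_k\},\qquad \rho\subset\sigma_0\cap\Sigma,$$
where $\sigma_0\subset\dots\subset\sigma_k$ are simplices not contained in $\Sigma$, and hats denote barycentres. Either $\rho$ or $\pi$ may be empty. By fullness, $\sigma_0\cap\Sigma$ is a simplex or is empty. Note also that $\partial W$ is full in $W$.

By Proposition \ref{change} there is a model with nerve $T'$. Merge the facets of the vertices of $\Sigma$ according to the colouring $c$, and leave the other facets alone. This gives $Y'$, whose facets are labelled by $\tau$ and by the vertices outside $\Sigma$. Let $\cU'$ consist of the labels $\pi\cup J$ of the non-empty faces such that $J\subset\tau$ and $\pi$ has a vertex in $\inte W$.

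We check that these faces are balls. Fix $\pi$. The vertices of $\Sigma$ whose facets meet $F_\pi$ span the simplex $\sigma_0\cap\Sigma$. So, before merging, $F_\pi$ meets every intersection of these facets in a non-empty ball. This property persists when two of them are united: each new intersection is a union of two balls along a common boundary ball of codimension one. Uniting one of them with a facet disjoint from $F_\pi$ changes nothing in $F_\pi$. Hence $(Y',\cU')$ is a model.

Its core $C'$ is the union of the dual cells of the vertices in $\inte W$. Since $\partial W$ is full, the closure of $W\setminus C'$ is a collar of $\partial W$, in which $D(\rho,W)=D(\rho,\partial W)\times[0,1]$ for all simplices $\rho\subset\partial W$. Sliding along this collar gives an isotopy from $W$ to $C'$, which proves (i).

A simplex of $\Sigma$ that maps onto $\Delta$ has its interior in the interior of $\Sigma$, which is open in $\partial W$. So, if $F_\tau$ meets $F_\pi$, then $\sigma_0\not\subset\partial W$. The vertices of $\pi$ are then either all in $\inte W$ or all outside $W$. This proves (ii).

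Finally, for $t\in\tau$, the isotopy takes $\bigcup_{c(x)=t}D(x,\partial W)$ to $F_t\cap\partial C'$. Let $b$ be the barycentre of $\Delta$. With a suitable derived subdivision, the former set coincides near $N\times\{b\}$ with $N\times D(t,\Delta)$. So the isotopy takes $N\times\{b\}$ to $N'$, and it takes the sectors $N\times D(t,\Delta)$ to the sectors cut out by the facets $F_t$. By the uniqueness of collars, the two product structures agree after a further isotopy. Thus (iii) follows from Lemma \ref{smooth}.
\end{proof}

\begin{cor}\label{sub}
A closed framed submanifold $N$, of positive codimension, of the underlying manifold of a model is itself diffeomorphic to the underlying manifold of a model.
\end{cor}

\begin{proof}
Take $F_\tau$ with its induced metric and with the faces contained in $N'$. These are balls, and their union is the closed manifold $N'$. By (iii), its smoothing is diffeomorphic to $N$.
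\end{proof}

\section{The tangent bundles of models}\label{bundles}

In this section vector bundles are real and are considered stably.

\begin{defi}
A bundle $\xi$ over a finite complex $K$ is \emph{realizable} if $\xi\cong f^*TU$ for some map $f$ from $K$ to the underlying manifold $U$ of a model. A bundle over an arbitrary CW complex is realizable if its restrictions to finite subcomplexes are.
\end{defi}

Pullbacks of realizable bundles are realizable. Our aim is to prove that all bundles are.

\subsection{Flat bundles}
Let $D_q\subset O(2)$, $q\geq3$, be the symmetry group of a regular $q$-gon $P$. The wreath product $\Gamma=D_q\wr\Sigma_k$ is a subgroup of $O(2k)$.

\begin{lema}\label{flat}
The corresponding flat bundle over $B\Gamma$ is realizable.
\end{lema}

\begin{proof}
Let $K\to B\Gamma$ be a map from a finite complex, which we may take to be a subpolyhedron of a sphere. Apply Proposition \ref{change} to the flat cube. We get a model $Y_1$ whose nerve is a fine triangulation of that sphere. Let $V_0$ be the set of vertices whose dual cells meet $K$. Keep in the core only the facets $F_b$, $b\in V_0$, and their faces, and shrink $Y_1$ around the new core $C_1$. If the triangulation is fine enough, the map to $B\Gamma$ extends over $Y_1$. It defines a principal $\Gamma$-covering $\tilde Y_1\to Y_1$.

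Give $P$ a $D_q$-invariant adapted metric, and put
$$Y=(\tilde Y_1\times P^k)/\Gamma .$$
This manifold with corners is locally a product of two split metrics. Since $TY_1$ is trivial, $TY$ is the given flat bundle. The preimages $\hat F_v$ of the facets of $Y_1$ are embedded. The remaining, \emph{vertical}, boundary hypersurfaces come from $\partial P^k$. They may have self-intersections, so we must move them away from the core.

For $b\in V_0$ the covering is trivial over the ball $F_b$, and we identify $\hat F_b$ with $F_b\times P^k$. For each facet $E$ of $P^k$, the set $F_b\times E$ is a compact embedded face of codimension two with a product neighbourhood. This is all that is needed to truncate it. Truncate these faces one after another, for all $b\in V_0$ and all $E$. The metric remains split, by the proof of Lemma \ref{moves}.

Now $C=\bigcup_{b\in V_0}\hat F_b$ is disjoint from the vertical boundary. The boundary hypersurfaces that meet $C$ are among the $\hat F_v$ and the new facets, all of which are embedded. So a neighbourhood of $C$ is a manifold with faces. Each $\hat F_b$ is obtained from $F_b\times P^k$ by truncating ridges, so all its faces are balls. We have obtained a model with core $C\simeq C_1$, and its tangent bundle pulls back to the given bundle on $K$.
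\end{proof}

\subsection{Cells of even dimension}

\begin{lema}\label{even}
Let $Z'$ be obtained from a CW complex $Z$ by attaching cells of positive even dimension. A bundle over $Z'$ whose restriction to $Z$ is realizable is itself realizable.
\end{lema}

\begin{proof}
By compactness it is enough to treat a bundle $\xi$ over $K\cup_\alpha e^{2i}$, with $K$ finite. Fix a map $f:K\to U$ and an isomorphism $\xi|_K\cong f^*TU$. Replace $U$ by $U\times\R^L$ with $L$ large. Then $f\circ\alpha$ is homotopic to a smooth embedding of $N=S^{2i-1}$, whose normal bundle is in the stable range. The bundle $\xi$ gives a stable trivialization of $TU|_N$, and the disc $D^{2i}$ gives one of $TN$. Together they determine a normal framing of $N$. Let $W_1$ contain $f(K)$ and the image of the homotopy in its interior.

Apply Proposition \ref{face}, and shrink $Y'$ to the union of thin collars of the faces of $C'$. Then $F_\tau$ is an open collar of $N'$, and it has a product neighbourhood $F_\tau\times[0,\eps)^\tau$. By (iii), the interior of $F_\tau$ contains a smooth copy of $N'$ with a diffeomorphism to $S^{2i-1}$. Use it to cap off $F_\tau$ with a disc. This gives a compact ball with corners $\hat F$, whose boundary is $N'$. Extend the metric from a neighbourhood of $N'$ to $\hat F$ in any way. Since $\dim\hat F=2i$ is even, \emph{this metric is split}.

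Shrink the collar once more, and glue the Riemannian product $\hat F\times[0,\eps)^\tau$ to $Y'$ along $F_\tau\times[0,\eps)^\tau$. The result has a split metric. With the family $\cU'\cup\{\tau\}$ it is a model, whose core is $C'\cup\hat F$. By (i) and (iii), $f$ extends to a map from $K\cup_\alpha e^{2i}$ to this core. By the choice of the framing, the tangent bundle pulls back to $\xi$.
\end{proof}

The next lemma allows cells with rational coefficients. Tildes denote universal covers.

\begin{lema}\label{rational}
Let $Z\to B$ be a $3$-connected map of connected CW complexes with finite fundamental group $\pi$. Suppose that $H_j(\tilde B,\tilde Z;\Z)$ is zero for odd $j$, and is a finite-dimensional $\Q$-vector space for even $j$. Then a bundle over $B$ whose pullback to $Z$ is realizable is itself realizable.
\end{lema}

\begin{proof}
We may assume that $Z\subset B$. Let $H=H_{2i}(\tilde B,\tilde Z;\Z)$ be the first non-zero group. By the Hurewicz theorem, $H=\pi_{2i}(B,Z)$. As a $\Q\pi$-module, $H$ is the image of an idempotent $r\times r$ matrix $e$. Choose $m\geq 1$ such that $me$ has entries in $\Z\pi$. Then $H$ is the colimit of free modules $E_n=(\Z\pi)^r$, $n\geq1$, under the maps $nme:E_n\to E_{n+1}$.

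Let $Z_n\to B$ be obtained by attaching $2i$-cells to $Z$ along the images in $H$ of the basis of $E_n$. Thus $\pi_{2i}(Z_n,Z)=E_n$. The homomorphism $E_n\to E_{n+1}$ is induced by a map $Z_n\to Z_{n+1}$ that is the identity on $Z$. We can choose it to commute with the maps to $B$, up to homotopy relative to $Z$. Indeed, on each cell the discrepancy lies in the image of $\pi_{2i}(Z)$, and it can be removed by adding a sphere in $Z$.

Let $Z'\to B$ be the mapping telescope. The homology of $(\tilde Z',\tilde Z)$ is $H$, concentrated in degree $2i$. Hence $Z'\to B$ has the same relative homology as $Z\to B$, except that $H$ has been killed. The bundle is realizable over each $Z_n$, by Lemma \ref{even}. It is then realizable over $Z'$, since any finite subcomplex of $Z'$ can be deformed into some $Z_n$.

Repeating this step, we get maps to $B$ of arbitrarily high connectivity over whose domains the bundle is realizable. The inclusion of a finite subcomplex of $B$ lifts, up to homotopy, to one of these domains.
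\end{proof}

\subsection{All bundles}
Let $D\subset O(2)$ be the union of the groups $D_q$, chosen to share a reflection. We regard it as the discrete group $(\Q/\Z)\rtimes\Z_2$. For $G=D$ or $G=O(2)$, the inclusions $G\wr\Sigma_k\subset O(2k)$ define a map $B(G\wr\Sigma_\infty)\to BO$. It factors through Quillen's plus construction on the commutator subgroup of the fundamental group, which is perfect. Write $Q=\Omega^\infty\Sigma^\infty$, and $Q_0$ for the base point component. We use two known theorems.

\smallskip
\noindent{\bf (a)} (Barratt--Priddy--Quillen--Segal; see \cite{BP,Se,Ad}.) There is an equivalence $B(G\wr\Sigma_\infty)^+\simeq Q_0(BG_+)$, natural in $G$. Under it, the map to $BO$ is the infinite loop map determined by the standard plane bundle over $BG$.

\smallskip
\noindent{\bf (b)} (Becker \cite{Be}.) The infinite loop map $Q(BO(2))\to BO$ that extends the inclusion $BO(2)\to BO$ is onto on homotopy classes of maps from finite complexes.
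\smallskip

The map in (b) factors through $Q_0(BO(2)_+)$. So every bundle over a finite complex is pulled back from the canonical bundle over $B=B(O(2)\wr\Sigma_\infty)^+$.

\begin{teo}\label{all}
Every bundle over a finite complex is realizable.
\end{teo}

\begin{proof}
It is enough to treat the canonical bundle over $B$. Let $A=B(D\wr\Sigma_\infty)$. Any map from a finite complex to $A$ factors, up to homotopy, through some $B(D_q\wr\Sigma_k)$. So the canonical bundle over $A$ is realizable, by Lemma \ref{flat}.

The space $A^+$ is built in two steps. First one attaches $2$-cells to $A$ that kill the commutator subgroup, obtaining $A_1$, and then one attaches $3$-cells. The bundle is realizable over $A_1$, by Lemma \ref{even}. By the universal property of the plus construction, $A\to A_1$ extends to a map $A^+\to A_1$, and the composition $A^+\to A_1\subset A^+$ is homotopic to the identity. Hence the bundle is realizable over $A^+$.

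It remains to check that Lemma \ref{rational} applies to $A^+\to B$. The homotopy fibre of $BD\to BO(2)$ is that of $B(\Q/\Z)\to BS^1$, namely $K(\Q,1)$. So this map is an isomorphism in homology modulo every prime. Moreover, $BD$ is rationally acyclic, and the rational cohomology of $BO(2)$ is $\Q[p_1]$. Thus $H_j(BO(2),BD;\Z)$ is $\Q$ for $j=4,8,12,\dots$ and is zero otherwise. The relative stable homotopy groups are then the same, and by (a) they are the groups $\pi_j(B,A^+)$. In particular $A^+\to B$ is $3$-connected. Its homotopy fibre has rational homotopy groups, and so is acyclic modulo every prime. The common fundamental group is $\pi_1^s(BO(2)_+)=\Z_2\oplus\Z_2$.

It follows that the relative integral homology groups of the universal covers are $\Q$-vector spaces. All the homotopy groups of $A^+$ are torsion, so these vector spaces are the reduced rational homology groups of $\tilde B$. The rational homotopy groups of $\tilde B$ have rank one in degrees $4,8,12,\dots$ and vanish otherwise. Its rational cohomology is therefore polynomial on generators of those degrees, which is what we needed.
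\end{proof}

\section{The proof of the main results}\label{proofs}

\noindent{\it Proof of Theorem B.} By Theorem \ref{all} there are a model and a map $f:M\to U$ such that $f^*TU$ is stably isomorphic to $TM$. Replace $U$ by $U\times\R^L$, with $L$ large. Then $f$ is homotopic to an embedding whose normal bundle is stably trivial and has rank greater than $\dim M$. This bundle is therefore trivial. By Corollary \ref{sub}, $M$ is the underlying manifold of a model. Since $M$ is closed, the nerve is a triangulation of $M$ and the core is all of $M$. By Proposition \ref{change} we may take the nerve to be $T$. This gives (1), while (2) and (3) say that the metric is split. \qed

\medskip
\noindent{\it Proof of Theorem A.} Take $Y$ as in Theorem B and merge all its facets. We obtain a manifold with a split metric and with a single facet. This facet is the smoothed boundary of $Y$, so it is diffeomorphic to $M$. Its dimension is odd, so its metric is locally split. \qed

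\medskip
\noindent{\it Proof of Corollary C.} The first assertion is the case of dimension three of Theorem A. For the second, recall from \cite{FZ} that a closed geometric graph manifold of dimension three is cut, by disjoint compact flat totally geodesic surfaces, into finitely many twisted cylinders. On each of these compact pieces, or on a double cover of it, the nullity lines are the orbits of a parallel unit field tangent to the boundary. The closure of its flow is a torus that acts without fixed points, and a generic circle in this torus has no fixed points either. So each piece is finitely covered by a Seifert manifold, and the simplicial volume of the whole manifold vanishes \cite{G2,So}. A closed hyperbolic manifold has positive simplicial volume \cite{G2}. \qed

\begin{nota}\label{sharp}
Theorem A is optimal in the following senses.

(1) Nullity at least two cannot be required. A Chern--Weil form of degree $d$ vanishes at the points where the conullity is less than $d$. On $\mathbb{CP}^{2k}\times S^1$ the real class $p_1^k$ is not zero. So every metric on this manifold has a point with $\dim\nu_p\leq1$.

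(2) The locally split metric cannot be required to be real analytic. For an analytic metric on a closed manifold, a local parallel field extends to the universal cover. The cover then splits off a line, so the fundamental group is infinite.

(3) The dimension must be odd. For example, no sphere of even dimension has a metric with $\nu_p\neq0$ everywhere, by the Chern--Gauss--Bonnet formula.
\end{nota}

\end{document}
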